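\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hU}{\hat U}
\newcommand{\hS}{\hat S}

\begin{document}

\title{Reversibility of FCFS matching and the exact waste\\ of First Fit bin packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
First Fit packs items into unit bins by putting each item into the oldest bin that has room for it. For $n$ items with i.i.d.\ uniform sizes, Shor, {\em Combinatorica}, 1986, and Coffman, Johnson, Shor \& Weber, {\em Random Structures \& Algorithms}, 1997, showed that the expected wasted space has order $n^{2/3}$. We determine the leading term: the waste is asymptotic to $(3n/4\pi)^{2/3}$, almost surely and in mean. The proof treats First Fit as a perturbed first come first served (FCFS) matching between free spaces and small items. First, we use the exchange transformation of Adan, Bu\v si\'c, Mairesse \& Weiss to obtain product form stationary laws for the unperturbed matching. Second, we compare First Fit locally with these stationary systems. Third, we show that the perturbation vanishes in the scaling limit, and we solve the limiting equation. Its solution is a cycloid, which also gives the distribution of free space among the bins.
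\end{abstract}

\section{Introduction}

We study the classical average-case model of \cite{BJLMM,Shor,CJSW}.

\begin{definition}
Items with i.i.d.\ sizes $x_1,x_2,\ldots$, uniform on $(0,1)$, are presented one at a time. {\em First Fit} keeps bins of capacity $1$ in the order in which they were opened. It puts each item into the first bin with enough free space, and opens a new bin if there is none. The {\em waste} $W_n$ is the number of bins used for the first $n$ items, minus $x_1+\cdots+x_n$.
\end{definition}

For example, the list $0.7,\,0.6,\,0.25,\,0.35,\,0.1,\,0.04$ is packed as $\{0.7,0.25,0.04\}$, $\{0.6,0.35\}$, $\{0.1\}$. The same packing can be built bin by bin. The first bin receives $0.7$, asks for the earliest item of size at most $0.3$, then for the earliest remaining item of size at most $0.05$, and so on. Each of these steps is a FCFS match.

\medskip
{\bf Notations}: An item is a point $(x,\tau)$, where $x$ is its size and $\tau$ its arrival time. The items form a Poisson process of unit intensity on $(0,1)\times\mathbb R$, and First Fit receives those with $\tau>0$. An item is {\em large} if $x>1/2$ and {\em small} otherwise. Throughout, $N=n^{2/3}$.

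An event holds {\em with overwhelming probability} (w.o.p.) if it fails with probability smaller than every power of $n$. We use countably many such events, so almost surely each holds for all large $n$. By Chernoff bounds and a union bound over a grid, the following hold w.o.p.\ in the box $(0,1)\times[-2n,2n]$.
\begin{itemize}
\item[(R1)] Every rectangle contains its area plus $O(n^{0.55})$ items, and is not empty if its area is at least $n^{0.05}$. The error bound $O(n^{0.55})$ also holds for the counts of an auxiliary Poisson process of rate at most $1$, and for the sum of a fixed bounded function with mean zero over the sizes that arrive in $(0,t]$, $t\le n$.
\item[(R2)] Every region between two monotone curves of oscillation $O(N)$ contains its area plus $o(N)$ items. To see this, cut the region into $n^{0.05}$ vertical strips and apply (R1).
\end{itemize}

\medskip
{\bf Motivations and previous works:} The worst case of First Fit is known exactly. Its asymptotic ratio to the optimum is $17/10$ \cite{JDUGG}, and so is its absolute ratio \cite{DS}.

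The average case is less well understood. Bentley, Johnson, Leighton, McGeoch and McGeoch \cite{BJLMM} proved $\E W_n=O(n^{4/5})$. Shor \cite{Shor} related First Fit to a planar matching problem, and proved the bounds $\Omega(n^{2/3})$ and $O(n^{2/3}\log^{1/2}n)$. Coffman, Johnson, Shor and Weber \cite{CJSW} removed the logarithm, so that $\E W_n=\Theta(n^{2/3})$. Discrete size distributions are treated in \cite{CJSW,AM}, and \cite{CGJ} is a survey. As far as we know, $\Theta(n^{2/3})$ has remained the best estimate. It left open whether $n^{-2/3}W_n$ converges, and to what.

FCFS bipartite matching has a separate history. The model is due to Caldentey, Kaplan and Weiss \cite{CKW}, and its product form to Adan and Weiss \cite{AW}. Adan, Bu\v si\'c, Mairesse and Weiss \cite{ABMW} explained the product form by a reversibility: when matched partners exchange positions, the result is again a FCFS matching, read backwards in time. Theorem \ref{thm.product} below is their argument for a continuum of ordered types, and Lemma \ref{lem.contraction} is a form of their monotonicity lemma.

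We also borrow several analytic ideas. Aldous and Diaconis \cite{AD} computed a limit constant from the stationary laws of a particle system. Touching a monotone scheme with test functions is the method of Barles and Souganidis \cite{BS}, and Calder and Smart \cite{CS} used viscosity solutions for the peeling of random point sets. The three point function in Proposition \ref{prop.concave} follows Korevaar \cite{Kor}, and the change of clock in Section \ref{sec.limitpoints} is in the spirit of Kurtz \cite{Kurtz}. The proofs below do not rely on the theorems of these papers.

\medskip
{\bf New contributions of the paper}: We prove that, almost surely and in mean,
\[
\frac{W_n}{n^{2/3}}\longrightarrow \kappa:=\Big(\frac{3}{4\pi}\Big)^{2/3}=0.3848\ldots,
\]
and we find the limiting distribution of the free space. There are three steps.
\begin{itemize}
\item The exchange transformation gives a family of stationary matchings. For these we compute the rate at which items below a given size are matched to free spaces above it.
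\item A maximum principle transfers this rate to First Fit. This leads to the equation $G_u=(-G_{ss})^{-1/2}$ for a function $G$ of size $s$ and time $u$, with an unknown source term. The source comes from bins that receive more than two items.
\item The source acts only when $G$ has an affine piece, and it can only make $G$ more concave. We deduce that it vanishes. The remaining equation has an explicit self-similar solution.
\end{itemize}

{\bf Organization}: Section \ref{sec.matching} describes First Fit as a matching and gives two pathwise comparison lemmas. Section \ref{sec.exchange} constructs the stationary matchings, and Section \ref{sec.apriori} derives a priori bounds from them. Section \ref{sec.scaling} extracts scaling limits, and Section \ref{sec.identify} identifies them. Section \ref{sec.performance} computes the waste and the distribution of free space.

\section{First Fit as a FCFS matching}
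\label{sec.matching}

We first define the matching dynamics and compare two copies of them. We then write First Fit in these terms.

\begin{definition}
Fix a set of items. A {\em state} is a subset $U$ which, together with $(x,\tau)$, contains every item $(x',\tau')$ with $x'\ge x$ and $\tau'\ge\tau$. Its {\em staircase} is the non-increasing function
\[
S(s)=\min\{\tau:(x,\tau)\in U,\ x\le s\},
\]
and its {\em corners} are its minimal elements. A {\em request} of size $r$ removes from $U$ the earliest item of size at most $r$. We say that this item {\em serves} the request.
\end{definition}

An item $(y,\sigma)$ belongs to $U$ exactly when $\sigma\ge S(y)$. If $(x,\tau)$ serves a request $r$, then it is a corner, and $S=\tau$ on $[x,r]$ just before the request. Removing a corner leaves a state.

\begin{lemma}[Contraction]
\label{lem.contraction}
Applying the same request to two sets $U$ and $\hU$ does not increase $|U\setminus\hU|$.
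\end{lemma}
\begin{proof}
Let $z$ and $\hat z$ be the items removed. The set $U\setminus\hU$ gains an element only if $\hat z\in U$ and $\hat z\ne z$. Then $z$ is earlier than $\hat z$. Hence $z\notin\hU$, and $U\setminus\hU$ loses $z$.
\end{proof}

The second comparison is local in the size variable. Fix $0<p<q$. Consider two systems with states $U,\hU$ and staircases $S,\hS$. They have the same items with sizes in $(p,q]$, these sizes are distinct, and the states differ in finitely many of these items. Their other items may be unrelated.

Let $F$ and $\hat F$ count, in the two systems, the requests larger than $p$ that have been served by items of size at most $p$. For $s\in[p,q]$ put
\[
D(s)=\#\{\text{items of }\hU\setminus U\text{ with size in }(p,s]\}-\#\{\text{items of }U\setminus\hU\text{ with size in }(p,s]\}+F-\hat F .
\]
The systems go through a sequence of events of four kinds:
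\begin{itemize}
\item[(a)] a request of size in $(p,q]$ in both systems;
\item[(b)] a request larger than $q$ in the first system;
\item[(c)] a request of size in $(p,q]$ in the first system only;
\item[(d)] a request in the second system only, or a request of size at most $p$.
\end{itemize}
An event of kind (b) is {\em early} if the serving item is larger than $q$ or arrives before $\hS(q)$.

\begin{lemma}[Maximum principle]
\label{lem.max}
Let $M$ be the largest among the initial values of $D$ and all values taken by $D(p)$ and $D(q)$. The final value of $\max D$ is at most $M$ plus the number of events of kind (c). The values of $D(q)$ may be left out of $M$, if the events of kind (b) that are not early are counted with those of kind (c).
\end{lemma}
\begin{proof}
A request larger than $p$ in the first system, served by an item of size $x$, adds $1$ to $D(s)$ for all $s\ge x$. In the second system it subtracts $1$. So no event raises $D$ by more than $1$, and kind (d) does not raise it.

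Consider an event of kind (a) or (b), served by $(x,\tau)$ in the first system. For kind (a) let $(\hat x,\hat\tau)$ serve it in the second system, and for kind (b) put $\hat x=\infty$. Then $D$ rises only at the points $s\in[p,q]$ with $x\le s<\hat x$. Fix such an $s$, and let $b=\min(\hat x,q)$. Below, $D,S,\hS$ refer to the moment before the event.

We have $S=\tau$ on $[x,b]$. Hence, at a size $y\in[x,b]$, the function $D$ can step up only if $\hS(y)<\tau$, and can step down only if $\hS(y)>\tau$.

{\em Case $\hS(s)>\tau$.} There is no up-step in $[x,s]$. If $x>p$, the item $(x,\tau)$ is a down-step, so $D(s)\le D(x-)-1$. If $x\le p$, then $D(s)\le D(p)$, and both values rise by $1$.

{\em Case $\hS(s)\le\tau$.} There is no down-step in $(s,b]$. For kind (a) we have $\hat\tau<\hS(s)\le\tau$, so $(\hat x,\hat\tau)$ is an up-step and $D(s)\le D(\hat x)-1$. For kind (b) we have $D(s)\le D(q)$, and both values rise by $1$.

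Thus the new $D(s)$ is at most the old $\max D$, the new $D(p)$, or the new $D(q)$. The last bound is needed only for events of kind (b) that are not early. The lemma follows by induction.
\end{proof}

We now run First Fit on the infinite list and fill the bins one after another, starting from the state $\{\tau>0\}$. A bin makes a request of size $1$, and is {\em opened} at the arrival time of the serving item. It then repeatedly makes a request equal to its free space. This gives the First Fit packing, because an item that the bin has passed over cannot fit later. Every request is served, since the items below any given size have infinite total size.

Let $U(t)$ be the state after filling all the bins opened by time $t$. Let $S(s,t)$ be its staircase, and put
\[
A(s,t)=S(s,t)-t>0 .
\]
To each large item $(y,\tau)$ we attach a {\em primary request}, of size $1-y$ at time $\tau$. The primary requests form a unit Poisson process on $(0,1/2)\times\mathbb R$, independent of the small items. If the large item opens a bin, First Fit makes this request, and the later requests of that bin are called {\em secondary}. Otherwise the large item joins a bin opened by a small item, and its primary request is {\em cancelled}.

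Let $B(t)$ be the number of bins opened by time $t$ that never receive a large item, and let $W(t)$ be the waste at time $t$. At any time, at most one open bin is half full or less. So at most one open bin is still waiting for a large item, and the number of bins is $B(t)$ plus the number of large arrivals, up to an error of $1$. The function $\one\{x>1/2\}-x$ has mean zero, so (R1) gives
\begin{equation}
\label{eq.waste}
W(t)=B(t)+O(n^{0.55}),\qquad t\le n .
\end{equation}

\section{Exchange transformation and stationary staircases}
\label{sec.exchange}

In this section we build FCFS matchings whose stationary law is explicit. They will be driven by the same Poisson points as First Fit.

Fix a window $0\le p<q\le1/2$ and rates $j_0,j_1>0$. The {\em reference system} has the items with sizes in $(p,q]$, together with {\em boundary items} of size $p$ that arrive at rate $j_0$. It receives all primary requests with sizes in $(p,q]$, together with {\em boundary requests} of size $1$ that arrive at rate $j_1$. The two boundary streams are independent Poisson processes.

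With $\mathrm{Leb}$ denoting Lebesgue measure on $(p,q]$, put
\[
v=\frac{q-p+j_1}{q-p+j_0},\qquad \mu=j_0\delta_p+\mathrm{Leb},\qquad \nu=\frac{\mathrm{Leb}+j_1\delta_1}{v}.
\]
The measures $\mu$ and $\nu$ have the same total mass $|\mu|$. The function $j(s)=(\mu-\nu)([p,s])$ is affine on $[p,q]$, with $j(p)=j_0$ and $j(q)=j_1/v$. In particular it is positive.

Let $\pi$ be the following law on states. The staircase has $S(p)=0$. The pairs (location $c$, height $d$) of its jumps form a Poisson process on $(p,q]\times(0,\infty)$ with intensity $e^{-j(c)d}$. The state consists of the corners, which are added to the set of items, and of an independent Poisson process of intensity $\mu(dx)\,d\tau$ above the staircase.

\begin{theorem}[Product form]
\label{thm.product}
Apply a request with law $\nu/|\mu|$ to an independent state with law $\pi$, and shift the arrival times so that $S(p)=0$ again. The result has law $\pi$.
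\end{theorem}
\begin{proof}
Let $\Pi$ be the $\sigma$-finite measure obtained from $\pi$ by a time shift distributed as Lebesgue measure. Requests commute with shifts, so it is enough to show that $\Pi$ is invariant.

As in \cite{ABMW}, we record each match by an exchange. When $(x,\tau)$ serves the request $r$, we delete $(x,\tau)$ from $U$ and put the point $(r,\tau)$ into a second set $V$. Call $(U,V)$ {\em admissible} if there are no $(x,\tau)\in U$ and $(r,\tau')\in V$ with $x\le r$ and $\tau<\tau'$. This says that $V$ lies below the staircase of $U$, with $S(1)=S(q)$.

Let $U$ and $V$ be independent Poisson processes in the strip $|\tau|\le T$, with intensities $\mu(dx)d\tau$ and $\nu(dr)d\tau$. Consider the event that $(U,V)$ is admissible and that $U$ has corners $(p,\tau_0),(c_1,\tau_1),\ldots,(c_k,\tau_k)$. With $d_i=\tau_{i-1}-\tau_i$, its density is
\[
j_0\exp\Big(-\int(S+T)\,d\mu-\int(T-S)\,d\nu\Big)=j_0\,e^{-2T|\mu|}\prod_{i=1}^k e^{-j(c_i)d_i}.
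\]
Given this event, $U$ is Poisson above the staircase and $V$ is Poisson below it. So, on admissible pairs in which $U$ has a boundary item, the law of $U$ is $C_0e^{-2T|\mu|}$ times $\Pi$, restricted to staircases in the strip. The constant $C_0$ does not depend on $T$.

We use the Mecke formula \cite[Theorem 4.1]{LP}. For a Poisson process $P$ with non-atomic intensity $m$ and $g\ge0$, it reads $\E\sum_{z\in P}g(z,P\setminus\{z\})=\int\E\, g(z,P)\,m(dz)$.

Let $\mathcal A(x,r,\tau)$ be the event that $(U,V)$ is admissible, $x\le r$, $U$ has no point of size at most $r$ before $\tau$, and $V$ has no point of size at least $x$ after $\tau$. This event has two readings:
\begin{itemize}
\item the pair $(U\cup\{(x,\tau)\},V)$ is admissible, and $(x,\tau)$ serves the request $r$;
\item the pair $(U,V\cup\{(r,\tau)\})$ is admissible, and $(r,\tau)$ is the latest point of its second set with size at least $x$.
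\end{itemize}
The second reading is a FCFS match in reversed time.

Let $f\ge0$ be bounded, depend only on the points of $U$ with $\tau\le T_0$, and vanish unless the staircase lies in $[-T_0,T_0]$. Write $U_r$ for $U$ after a request $r$. Apply the Mecke formula to $\E\int f(U)\one_{\mathcal A(x,r,\tau)}\,\mu(dx)\nu(dr)d\tau$, once in $U$ and once in $V$. For $T>T_0$ this gives
\[
\int\E\big[f(U_r);\ \text{admissible}\big]\,\nu(dr)=\int\E\big[f(U);\ \text{admissible, $V$ has a point of size}\ge x\big]\,\mu(dx).
\]
Divide by $C_0e^{-2T|\mu|}$ and let $T\to\infty$. The left side increases to $\iint f(U_r)\,\Pi(dU)\nu(dr)$. On the right side, the conditional probability that $V$ has a point of size $1$ tends to $1$, so the limit is $|\mu|\int f\,d\Pi$. Such functions $f$ determine the measure.
\end{proof}

We now scale the rates. Fix $a,J_0,J_1>0$, and let $J$ be the affine function with $J(p)=J_0$ and $J(q)=J_1$. Take $j_i=J_in^{-1/3}$, and start the reference system at time $-aN$ with law $\pi$. The added corners have arrival times at most $0$, so they never belong to a state of First Fit. Write $\hU(t)$ and $\hS(s,t)$ for the state and the staircase at time $t$.

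\begin{proposition}[Profile of the reference system]
\label{prop.profile}
W.o.p., uniformly in $s\in[p,q]$ and $t\in[0,n]$,
\[
\hS(s,t)-t=N\,w(s,t/n)+o(N),\qquad w(s,u)=a+\frac{J_1-J_0}{q-p}\,u-\int_p^s\frac{dy}{J(y)^2}.
\]
By time $t$, the system has removed $j_0t+o(N)$ boundary items and received $j_1t+o(N)$ boundary requests.
\end{proposition}
\begin{proof}
By Theorem \ref{thm.product}, after each request $X=\hS(p)-\hS(s)$ is compound Poisson. For $\lambda=\pm n^{-1/2}$,
\[
\log\E e^{\lambda X}=\int_p^s\frac{\lambda\,dy}{j(y)(j(y)-\lambda)}=\lambda\int_p^s\frac{dy}{j(y)^2}+O(1).
\]
Apply a Chernoff bound, and a union bound over the $O(n)$ requests and a grid of values of $s$. This gives, uniformly,
\[
\hS(p,t)-\hS(s,t)=N\int_p^sJ^{-2}+o(N).
\]

The items removed by time $t$ are those between the initial and the current staircase, and only $O(n^{1/3})$ of them are added corners. Their number equals the number of requests, which is $v|\mu|(t+aN)+o(N)$. In particular the staircase stays below $2n$. By (R1) and (R2), the same number is $|\mu|\hS(p,t)+o(N)$. Hence $\hS(p,t)=v(t+aN)+o(N)$.

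Since $v=1+n^{-1/3}(J_1-J_0)/(q-p)+O(n^{-2/3})$, the first claim follows. The boundary counts follow from (R1).
\end{proof}

When $J_0=J_1=J$, the staircase has slope $-J^{-2}$ and requests cross the size $p$ at rate $J$, in scaled units. This relation produces the limiting equation.

\section{A priori bounds}
\label{sec.apriori}

We now compare First Fit with reference systems whose window starts at $0$.

\begin{proposition}
\label{prop.apriori}
There are absolute constants $c,C>0$ such that, for each fixed $s\in(0,1/2]$, w.o.p.
\[
B(n)\le CN,\qquad W(n)\le CN,\qquad c\,s^{-1/3}(1-2s)\,N\le A(s,n)\le Cs^{-2}N .
\]
\end{proposition}
\begin{proof}
For a reference system on $[0,q]$, let $d(t)$ be the number of items of size at most $q$ in $U(t)\setminus\hU(t)$. By Lemma \ref{lem.contraction}, only a boundary request or a cancelled request can increase $d$, and then by $1$. It does so only if the serving item belongs to $U(t)$.

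{\em Upper bounds.} Take $q=1/2$ and $a=J_0=J_1=1$, so that $w=1-s\ge1/2$. Then $d(0)=O(N)$, and there are $O(N)$ boundary requests by time $n$.

A small item that opens a bin at time $t$ is not in $\hU(t)$, because $\hS(1/2,t)>t$. So every such opening lowers $d$ by $1$. The cancelled requests belong to distinct bins of this kind, and these bins are not counted in $B$. Since $d(n)\ge0$, we get $B(n)=O(N)$. Then (\ref{eq.waste}) gives $W(n)=O(N)$.

The items with sizes in $(s/2,s]$ that arrive between $n$ and $S(s,n)$ all go to bins opened by time $n$. Their total size is therefore at most $W(n)$. By (R1) this gives $A(s,n)\le Cs^{-2}N$.

{\em Lower bound.} Fix $s<q<1/2$ and a small $\gamma>0$. Take
\[
J_0=\big(q^2(\tfrac12-2\gamma)\big)^{1/3},\qquad J_1=2J_0,\qquad M=q/J_0^2,\qquad a=\gamma M .
\]
Then $q^{-1/3}\le M\le 3q^{-1/3}$, and
\begin{equation}
\label{eq.lowerwave}
w(y,u)=M\Big(\gamma+(\tfrac12-2\gamma)u-\frac{y}{q+y}\Big).
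\end{equation}
We have $d(0)\le\gamma MN+o(N)$. For $u\le1$ we have $w(q,u)\le-\gamma M$. So boundary requests are served by items that have already arrived, and they do not increase $d$. We show in Appendix \ref{sec.appendix} that any increase caused by a cancelled request is offset by an earlier decrease. Hence $d(n)\le\gamma MN+o(N)$.

Put $\alpha=q^{-4/3}(q-s)/4$. We have $w(s,1)=M\big(\frac{q-s}{2(q+s)}-\gamma\big)$. So, for all small $\gamma$, the function $w(\cdot,1)-\alpha$ is bounded below by a fixed positive number on a fixed interval to the right of $s$.

Suppose that $A(s,n)\le\alpha N$. Then the items with sizes in this interval that lie between $n+\alpha N$ and $\hS(\cdot,n)$ all count in $d(n)$. Thus $d(n)\ge c'N$, with $c'>0$ independent of $\gamma$. This is impossible for small $\gamma$, so $A(s,n)>\alpha N$. The choice $q=s+\min(s,(1-2s)/4)$ gives the stated bound.
\end{proof}

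Both $B$ and $S$ are monotone in time. So, after adjusting the constants, the bounds on $B$ and $A$ hold almost surely at all large real times $t$, with $t^{2/3}$ in place of $N$.

\section{The scaling limit}
\label{sec.scaling}

From now on we work on a sample path on which the countably many estimates that we use hold for all large $n$. Fix a rational $u_0\in(0,1)$. This section concerns the bins opened during $(u_0n,n]$. We first count their requests, and then pass to the limit along subsequences.

\subsection{Counting the requests}

Call a bin {\em exceptional} if it is opened by an item with size in $(1/2-n^{-1/2},1/2]$. By (R1) there are $o(N)$ exceptional bins.

\begin{lemma}
\label{lem.bins}
Fix $s>0$ and $q<1/2$. For large $n$, the bins opened during $(u_0n,n]$ have the following properties.
\begin{itemize}
\item[(i)] There is $\eps=\eps(s,u_0)>0$ such that every request larger than $s$ is served by an item larger than $\eps$. So each bin makes at most $1/\eps$ such requests.
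\item[(ii)] The first item of each bin is larger than $q$. If a bin is opened at time $t$ by a small item and is not exceptional, then its second item arrives before $t+n^{0.6}$ and is also larger than $q$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We may assume $s\le1/2$. By Proposition \ref{prop.apriori}, for small $\eps$ the lower bound on $A(\eps,\cdot)$ exceeds the upper bound on $A(s,\cdot)$ throughout $[u_0n,n]$. Hence $S(\eps)>S(s)$ at every stage of the filling.

(ii) In the same period, $A(q,\cdot)$ is at least a constant times $N$. This gives the first claim. If the opening item $(x,t)$ is small, then all later items with sizes in $(x,1/2]$ are still in the state, and they fit. In a bin that is not exceptional, one of them arrives before $t+n^{0.6}$, by (R1). So the second item arrives before $t+n^{0.6}$. This is earlier than $S(q)$, so the item is larger than $q$.
\end{proof}

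For $s\in(0,1/2]$ and $t\in[u_0n,n]$, define
\[
G_n(s,t)=\frac1N\Big(2B(t)-\int_s^{1/2}A(y,t)\,dy\Big).
\]
This function is concave and increasing in $s$. Consider the requests larger than $s$ made by the bins opened during $(u_0n,t]$. Let $NK_n(s,t)$ count those that are secondary, and let $NF_n(s,t)$ count those that are served by an item of size at most $s$. Note that $K_n(1/2,t)=0$.

\begin{lemma}
\label{lem.count}
The following hold for fixed rational sizes, uniformly in time.
\begin{itemize}
\item[(i)] For $s<1/2$, $F_n(s,t)=G_n(s,t)-G_n(s,u_0n)+K_n(s,t)+o(1)$.
\item[(ii)] $K_n(s,n)=O(1)$.
\item[(iii)] For $s_1<s_2<s_3\le1/2$, the increments of $K_n(s_i,\cdot)$ over any time interval satisfy the convexity inequality in $s$, up to $o(1)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We count in two ways the items with sizes in $(s,1/2]$ in the bins opened during $(u_0n,t]$. By (R2) their number is
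\[
(\tfrac12-s)(t-u_0n)+\int_s^{1/2}\big(A(y,t)-A(y,u_0n)\big)dy+o(N).
\]
For the second count, use Lemma \ref{lem.bins} with $q>s$ and $1-2q<s$.

A bin opened by a large item contains one such item for each primary or secondary request larger than $s$, except for the requests counted in $F_n$. A bin that is opened by a small item and is not exceptional adds nothing to $F_n$. If it has no large item, it contains two such items. Otherwise it contains one, and the cancelled request of its large item exceeds $s$. The exceptional bins contribute $o(N)$.

By (R1), the large items of these bins carry $(\frac12-s)(t-u_0n)+o(N)$ primary requests larger than $s$. So the second count is
\[
(\tfrac12-s)(t-u_0n)+N(K_n-F_n)+2\big(B(t)-B(u_0n)\big)+o(N),
\]
and (i) follows.

(ii) To a bin with a large item $y$ and small items $x_1,x_2,\ldots$, assign the number $(1-y)^2-\sum x_i^2\ge0$. We sum these numbers over the bins opened by time $n$.

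The large items of these bins have arrived by time $n$, with at most one exception. Every small item that has arrived by time $n$ is in one of these bins, or in a bin counted by $B(n)$. The function $(1-x)^2\one\{x>1/2\}-x^2\one\{x\le1/2\}$ has mean zero. So the sum is at most $B(n)+O(n^{0.55})=O(N)$.

In a bin opened by $y$, the requests are $r_1=1-y$ and $r_{i+1}=r_i-x_i$. Since $r_i^2=x_i^2+2x_ir_{i+1}+r_{i+1}^2$, the assigned number is at least $2\sum_ix_ir_{i+1}$. By Lemma \ref{lem.bins}(i), each secondary request larger than $s$ contributes at least $2\eps s$.

(iii) Let $\mathcal F_m$ be generated by all small items, the contents of the first $m-1$ bins, the opening time of bin $m$, and the information whether its first item is large.

A request of size $r>1/2$ served at arrival time $\tau$ reveals the large items in $(1/2,r]\times(0,\tau]$. Outside the union of the rectangles revealed so far, the large items still form a Poisson process. At any given arrival time, the unrevealed sizes form an interval $(1-\xi,1)$. So, given $\mathcal F_m$, if bin $m$ is opened by a large item, then its primary request $r_1$ is uniform on an interval $(0,\xi)$.

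Condition on $\mathcal F_m$. We claim that, for each $i$, the interval $(0,\xi)$ splits into countably many intervals with two properties: on each of them the items that serve $r_1,\ldots,r_{i-1}$ are fixed, and the map $r_1\mapsto r_i$ is a translation onto an interval with left endpoint $0$. This is trivial for $i=1$. If it holds for $i$, split each image interval at the sizes of the current corners. On a piece that starts at a corner of size $x$ we have $r_{i+1}=r_i-x$, which proves the claim for $i+1$.

If the image intervals have lengths $g$, then $\mathbb P(r_i>s\mid\mathcal F_m)=\xi^{-1}\sum_g(g-s)^+$. This is convex in $s$.

By Lemma \ref{lem.bins}(i), only the indices $i\le k$ can contribute to $K_n(s,\cdot)$ for $s\ge s_1$, where $k$ is fixed. The count $\#\{2\le i\le k:r_i>s\}$ is bounded, and there are $O(n)$ bins. By Azuma's inequality, the partial sums of these counts differ from the partial sums of their conditional expectations by $O(n^{0.55})$, w.o.p. This proves (iii).
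\end{proof}

\subsection{Limit points}
\label{sec.limitpoints}

We have not excluded that $G_n$ moves by a fixed amount during a time $o(n)$. We therefore use a clock that slows such movements down. Let $s_1,s_2,\ldots$ list the rationals in $(0,1/2)$. Let $\theta_n(t)$ be the increasing function
\[
\frac tn+\frac{B(t)}N+\sum_i2^{-i}\arctan\big(K_n(s_i,t)+F_n(s_i,t)\big),
\]
rescaled affinely so that it runs from $0$ to $1$ on $[u_0n,n]$. Let $t_n(\theta)$ be its generalized inverse. The symbol $\Delta$ denotes an increment over an interval of clock values.

\begin{proposition}
\label{prop.limit}
Every sequence of integers $n\to\infty$ has a subsequence along which
\[
t_n(\theta)/n\to u(\theta),\qquad G_n(s,t_n(\theta))\to G(s,\theta),\qquad K_n(s,t_n(\theta))\to K(s,\theta),
\]
uniformly in $\theta\in[0,1]$, for all rational $s\in(0,1/2]$. The limits extend continuously to $(0,1/2]\times[0,1]$ and have the following properties.
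\begin{itemize}
\item[(P1)] The function $u$ is Lipschitz and non-decreasing, with $u(0)=u_0$ and $u(1)=1$. The function $G$ is concave in $s$, and $0\le G(1/2,\theta)\le Cu^{2/3}$. Its one-sided derivatives satisfy
\[
c\,s^{-1/3}(1-2s)\,u^{2/3}\le G_s\le Cs^{-2}u^{2/3}.
\]
\item[(P2)] For each $s$, $K(s,\cdot)$ is Lipschitz, and $G(s,\cdot)+K(s,\cdot)$ is non-decreasing. Every increment $\Delta K$ is non-negative, non-increasing and convex in $s$.
\item[(P3)] The function $K$ does not change on any interval of clock values on which $G(\cdot,\theta)$ is strictly concave.
\item[(P4)] Let $p<q$ be rationals in $(0,1/2]$. Let $\psi$ be a quadratic with $\psi''=-L<0$ and $\psi'(p)>0$, and put
\[
Z(s,\theta)=G(s,\theta)+K(p,\theta)-\psi(s)-L^{-1/2}u(\theta).
\]
For $\theta_0<\theta_1$, let $\Gamma=\big([p,q]\times\{\theta_0\}\big)\cup\big(\{p,q\}\times[\theta_0,\theta_1]\big)$. If $q<1/2$, then for $s\in[p,q]$,
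\[
\min_\Gamma Z\le Z(s,\theta_1)\le\max_\Gamma Z+\Delta K(p)-\Delta K(q),
\]
with increments over $[\theta_0,\theta_1]$. If $q=1/2$ and $\psi'(1/2)>0$, the upper bound holds with the side $\{q\}\times(\theta_0,\theta_1]$ removed from $\Gamma$.
\end{itemize}
\end{proposition}
\begin{proof}
By Proposition \ref{prop.apriori} and Lemma \ref{lem.count}, each of $t/n$, $B/N$, $K_n(s_i,\cdot)$ and $F_n(s_i,\cdot)$ is bounded. So its increments are at most a constant times those of $\theta_n$. By Lemma \ref{lem.bins}(i), the jumps of $\theta_n$ tend to $0$. As functions of $\theta$, these quantities are therefore Lipschitz up to $o(1)$. By Lemma \ref{lem.count}(i), the same is true of $G_n(s_i,\cdot)$.

A diagonal Arzel\`a--Ascoli argument gives the subsequence. Since $G_n$ is uniformly Lipschitz in $s$ away from $0$, it converges locally uniformly. Properties (P1) and (P2) follow from Proposition \ref{prop.apriori} and Lemma \ref{lem.count}, with $C$ doubled.

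{\em Proof of (P3).} Suppose a bin makes a secondary request larger than $s$. Then its primary request $r$ was served by an item $x$ with $r-x>s$, and $x>\eps$ by Lemma \ref{lem.bins}(i). Just before this bin is filled, $S$ is constant on $[x,r]$, so $G_n$ is affine there. Hence, if $K(s,\cdot)$ increases on a compact interval of clock values, then $G(\cdot,\theta)$ has an affine piece of length $s$ for some $\theta$ in that interval.

{\em Proof of (P4).} By continuity we may take $L$ and $\psi'(p)$ rational. Use the reference system on $[p,q]$ with $a=\psi'(p)$ and $J_0=J_1=L^{-1/2}$, so that $w=\psi'$. Apply Lemma \ref{lem.max} with First Fit as the first system. By (R2) and Proposition \ref{prop.profile},
\[
\frac{D(s)}N=G_n(s,t)-G_n(p,t)-\psi(s)+\psi(p)+F_n(p,t)-L^{-1/2}\frac tn+\text{constant}+o(1).
\]
By Lemma \ref{lem.count}(i), this converges to $Z$ plus a constant. While a single bin is being filled, $D$ changes by $O(1)$.

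The events of kind (c) are the secondary requests in $(p,q]$, and the requests in $(p,q]$ of bins opened by small items. The former number $N(\Delta K(p)-\Delta K(q))+o(N)$. By Lemma \ref{lem.bins}(ii), the latter come only from exceptional bins, so they number $o(N)$. This gives the upper bound.

Now let $q=1/2$ and $\psi'(1/2)>0$. Then $\hS(1/2,t)-t$ is at least a constant times $N$. By Lemma \ref{lem.bins}(ii), all events of kind (b) are early, except for $o(N)$ events in exceptional bins. So the side $s=q$ can be removed.

For the lower bound, exchange the roles of the two systems. The events of kind (c) are now the cancelled requests in $(p,q]$. A cancelled request is at least as large as the first item of its bin. As $q<1/2$, Lemma \ref{lem.bins}(ii) leaves at most one such event, from a bin opened by time $u_0n$.
\end{proof}

\section{Identification of the limit}
\label{sec.identify}

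Define $\Phi$ on $[0,1]$ as one arch of a cycloid:
\begin{equation}
\label{eq.cycloid}
s=\frac{\omega-\sin\omega}{2\pi},\qquad \Phi(s)=\kappa(1-\cos\omega),\qquad 0\le\omega\le2\pi .
\end{equation}
Differentiation gives $\Phi'=2\pi\kappa\cot(\omega/2)$ and $\Phi''=-4\pi^2\kappa^3/\Phi^2$. Since $\kappa^3=9/(16\pi^2)$,
\[
\Phi''=-\frac{9}{4\Phi^2},\qquad \Phi(0)=0,\qquad \Phi'(1/2)=0,\qquad \Phi(1/2)=2\kappa .
\]

\begin{theorem}
\label{thm.limit}
Almost surely, for every $s\in(0,1/2]$,
\[
\lim_{t\to\infty}t^{-2/3}\Big(2B(t)-\int_s^{1/2}A(y,t)\,dy\Big)=\Phi(s).
\]
Moreover, for every $u_1>0$, the bins opened during $(u_1n,n]$ make $o(N)$ secondary requests larger than $s$.
\end{theorem}

The proof uses one lemma and one proposition, both about a limit point $(u,G,K)$.

The arch over $[\alpha,\beta]$ is
\[
\Phi_{\alpha,\beta}(s)=(\beta-\alpha)^{2/3}\,\Phi\Big(\frac{s-\alpha}{\beta-\alpha}\Big).
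\]
It satisfies the same differential equation as $\Phi$. A {\em barrier} is a function
\[
\varphi(s,u)=(u-u_*)^{2/3}\Phi_{\alpha,\beta}(s)+\ell(s),\qquad \alpha<s<\beta,\quad u>u_*,
\]
with $\ell$ affine. Every barrier satisfies $\varphi_u=(-\varphi_{ss})^{-1/2}$.

\begin{lemma}[Touching]
\label{lem.touch}
Let $\varphi$ be a barrier, let $E(s,\theta)=G(s,\theta)-\varphi(s,u(\theta))$, and fix $\theta>0$ and $\eps>0$. Increments are taken over $[\theta-\delta,\theta]$.
\begin{itemize}
\item[(i)] Suppose that $E(\cdot,\theta)$ has a local maximum at $s_0$, where either $s_0<1/2$, or $s_0=1/2$ and $\varphi_s(1/2,u(\theta))>0$. Then for all small $\delta>0$ there is $s_\delta$ within $\eps$ of $s_0$ such that
\[
E(s_\delta,\theta-\delta)\ge E(s_0,\theta)+\Delta K(s_0)-\eps\delta .
\]
\item[(ii)] Suppose that $E(\cdot,\theta)$ has a local minimum at $s_0<1/2$. Then for all small $\delta>0$ there is $s_\delta$ within $\eps$ of $s_0$ such that
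\[
E(s_\delta,\theta-\delta)\le E(s_0,\theta)+\Delta K(s_0)+\eps\delta .
\]
\end{itemize}
\end{lemma}
\begin{proof}
In all cases $\varphi_s(s_0,u(\theta))>0$, by (P1) or by assumption. Let $L_0=-\varphi_{ss}(s_0,u(\theta))$, and let $\eps'>0$ be small.

(i) Choose $L<L_0$ with $L^{-1/2}\le L_0^{-1/2}+\eps'$. Let $\psi$ be the quadratic with $\psi''=-L$ that has the same value and slope as $\varphi(\cdot,u(\theta))$ at $s_0$.

Choose a small rational window $[p,q]$ within $\eps$ of $s_0$. Take $p<s_0<q<1/2$ if $s_0<1/2$, and $q=1/2$ otherwise. We can arrange that on the window:
\begin{itemize}
\item $E(\cdot,\theta)\le E(s_0,\theta)$, and $\psi>\varphi(\cdot,u(\theta))$ except at $s_0$;
\item $\varphi_u\ge L_0^{-1/2}-\eps'$ at times near $u(\theta)$;
\item $\Delta K(p)-\Delta K(q)\le\eps'\delta$ for all $\delta$.
\end{itemize}
For the last point, convexity gives $\Delta K(p)-\Delta K(q)\le(q-p)\Delta K(s_0/2)/(p-s_0/2)$, and $K(s_0/2,\cdot)$ is Lipschitz.

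The function $Z(\cdot,\theta)$ of (P4) has a strict maximum at $s_0$. By continuity, for small $\delta$ its values on the sides of $\Gamma$ are below $Z(s_0,\theta)-\eps'\delta$. So (P4) gives $s_\delta\in[p,q]$ with $Z(s_\delta,\theta-\delta)\ge Z(s_0,\theta)-\eps'\delta$. That is,
\[
G(s_\delta,\theta-\delta)-\psi(s_\delta)\ge E(s_0,\theta)+\Delta K(p)-L^{-1/2}\Delta u-\eps'\delta .
\]
We also have $\varphi(s_\delta,u(\theta-\delta))\le\psi(s_\delta)-(L_0^{-1/2}-\eps')\Delta u$. Therefore
\[
E(s_\delta,\theta-\delta)\ge E(s_0,\theta)+\Delta K(p)-2\eps'\Delta u-\eps'\delta .
\]
Since $\Delta K(p)\ge\Delta K(s_0)$ and $u$ is Lipschitz, (i) follows.

(ii) Take $L>L_0$ with $L^{-1/2}\ge L_0^{-1/2}-\eps'$. Choose the window so that $E(\cdot,\theta)\ge E(s_0,\theta)$, $\psi<\varphi(\cdot,u(\theta))$ except at $s_0$, and $\varphi_u\le L_0^{-1/2}+\eps'$, keeping the condition on $\Delta K$. The lower bound of (P4) gives $s_\delta$ with $Z(s_\delta,\theta-\delta)\le Z(s_0,\theta)$. The same computation yields
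\[
E(s_\delta,\theta-\delta)\le E(s_0,\theta)+\Delta K(p)+2\eps'\Delta u,
\]
and $\Delta K(p)\le\Delta K(s_0)+\eps'\delta$.
\end{proof}

We shall use the following elementary fact three times.
\begin{itemize}
\item[$(*)$] Let $f$ be continuous on $[\theta_0,1]$, with $f(\theta_0)\le b$. Suppose that $\limsup_{\delta\downarrow0}(f(\theta)-f(\theta-\delta))/\delta\le0$ whenever $f(\theta)>b$. Then $f\le b$.
\end{itemize}
Otherwise, for small $\eps>0$, a maximum point of $f(\theta)-\eps(\theta-\theta_0)$ would violate the assumption.

\begin{proposition}[Strict concavity]
\label{prop.concave}
Let $\theta_*$ be the last clock value at which $u=u_0$. Then $G(\cdot,\theta)$ is strictly concave for $\theta>\theta_*$. Consequently $K$ does not change on $[\theta_*,1]$.
\end{proposition}
\begin{proof}
Let $\Psi=\Phi_{-R,R}$, with $R$ so large that $-\Psi''\le c$ on $[0,1/2]$, where $c$ is the constant of (P1). Put
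\[
H(s,\theta)=G(s,\theta)-(u(\theta)-u_0)^{2/3}\Psi(s).
\]
It is enough to prove that $H(\cdot,\theta)$ is concave. For $0<p<s<q\le1/2$ and $\lambda=(s-p)/(q-p)$, define the {\em defect} of the triple as
\[
(1-\lambda)H(p,\theta)+\lambda H(q,\theta)-H(s,\theta).
\]
Let $m(\theta)$ be the supremum of the defects. Then $m\le0$ whenever $u=u_0$. Fix $b>0$. We show that $m\le b$.

{\em Compactness.} Since $G$ is concave, a defect is at most $c(s-p)(q-s)/2$. So a triple with defect at least $b$ has $s-p\ge\rho$ and $q-s\ge\rho$, for some $\rho>0$ independent of $\theta$.

By (P1) there are $M$ and $p_0<\rho$, also independent of $\theta$, such that $H_s\le M$ on $[\rho,1/2]$ and $H_s>M$ on $(0,p_0]$. For such a triple, the chord of $H$ from $p$ to $q$ has slope less than $M$. So if $p<p_0$, replacing $p$ by $p_0$ increases the defect. Hence $\max(m,b)$ is continuous, and the supremum is attained whenever $m>b$.

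{\em A maximizing triple.} Suppose that $m(\theta)>b$, so that $u(\theta)>u_0$. Let $(p,s,q)$ attain the supremum, and let $\ell$ be the chord of $H(\cdot,\theta)$ from $p$ to $q$. Consider the barrier $\varphi=(u-u_0)^{2/3}\Psi+\ell$, for which $E=H-\ell$. By maximality, $E(\cdot,\theta)$ has local maxima at $p$ and $q$, with value $0$. It has a local minimum at $s$, with value $-m(\theta)$.

We check the slope condition needed when $q=1/2$. The maximum at $p$ and (P1) give $\varphi_s(p)\ge2c(1/2-p)u^{2/3}$. Also $-\varphi_{ss}\le cu^{2/3}$. Hence $\varphi_s(1/2)>0$.

Lemma \ref{lem.touch} now gives points $p_\delta,s_\delta,q_\delta$ within $\eps$ of $p,s,q$. Let $\lambda_\delta$ be their weight, so that $\lambda_\delta=\lambda+O(\eps)$. Subtracting $\ell$ from $H$ does not change defects. Therefore
\[
m(\theta-\delta)\ge m(\theta)+(1-\lambda_\delta)\Delta K(p)+\lambda_\delta\Delta K(q)-\Delta K(s)-2\eps\delta .
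\]
By convexity, $(1-\lambda)\Delta K(p)+\lambda\Delta K(q)-\Delta K(s)\ge0$. Since $\Delta K(p)=O(\delta)$, we obtain
\[
m(\theta-\delta)\ge m(\theta)-O(\eps\delta).
\]
As $\eps$ is arbitrary, $(*)$ gives $m\le b$. The last assertion of the proposition follows from (P3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.limit}]
Fix a small $\eta>0$.

{\em Upper bound.} Take $\varphi=u^{2/3}\Phi_{-\eta,1+3\eta}$. Its slope is positive and bounded on $[0,1/2]$. Let $f(\theta)=\sup_sE(s,\theta)$. By (P1) the supremum is attained away from $0$, uniformly in $\theta$, so $f$ is continuous. Also $f(0)\le Cu_0^{2/3}$. Lemma \ref{lem.touch}(i), the inequality $\Delta K\ge0$, and $(*)$ give $f(1)\le Cu_0^{2/3}$.

{\em Lower bound.} Take $\varphi=u^{2/3}\Phi_{\eta,1-3\eta}$. It vanishes at $s=\eta$ and has negative slope at $s=1/2$. For $\theta\ge\theta_*$, let $f(\theta)$ be the maximum of $-E(\cdot,\theta)$ on $[\eta,1/2]$.

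By (P1), $G(s,\theta_*)\ge-Cu_0^{2/3}/s$. Hence $f(\theta_*)\le b:=C'u_0^{2/3}/\eta$, for an absolute constant $C'$. By Proposition \ref{prop.concave} and (P2), $G(\eta,\cdot)$ is non-decreasing after $\theta_*$. So $-E(\eta,\theta)\le b$.

The maximum of $-E$ is not at $1/2$, because $G$ is non-decreasing in $s$. Thus, if $f(\theta)>b$, the maximum is at an interior point. There Lemma \ref{lem.touch}(ii) applies with $\Delta K=0$, and $(*)$ gives $f(1)\le b$.

{\em Conclusion.} For $s\in[\eta,1/2]$, every limit point satisfies
\[
\Phi_{\eta,1-3\eta}(s)-C'u_0^{2/3}/\eta\le G(s,1)\le\Phi_{-\eta,1+3\eta}(s)+Cu_0^{2/3}.
\]
Here $G(s,1)$ is a limit of $G_n(s,n)$, which does not depend on $u_0$. Letting $u_0\to0$ and then $\eta\to0$, we obtain $G_n(s,n)\to\Phi(s)$. Monotonicity of $B$ and $S$ in time extends this to real times.

The second assertion follows from Proposition \ref{prop.concave}, applied with $u_0<u_1$.
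\end{proof}

\section{The waste and the distribution of free space}
\label{sec.performance}

We return to the list of $n$ items. By (R1), it differs from the list of arrivals in $(0,n]$ by $O(n^{0.55})$ items at its end. One item changes the waste by at most $1$, and changes only one bin. So the results below may be proved at time $n$.

\subsection{The waste}

\begin{theorem}
\label{thm.waste}
For First Fit with i.i.d.\ uniform sizes, almost surely and in $L^1$,
\[
\lim_{n\to\infty}\frac{W_n}{n^{2/3}}=\Big(\frac3{4\pi}\Big)^{2/3}.
\]
\end{theorem}
\begin{proof}
Theorem \ref{thm.limit} with $s=1/2$ gives $2B(n)/N\to2\kappa$. With (\ref{eq.waste}), this proves almost sure convergence. By Proposition \ref{prop.apriori}, $W_n\le(C+1)N$ w.o.p. Also $W_n\le n$ always. So the convergence holds in $L^1$.
\end{proof}

\subsection{The free space}

\begin{theorem}
\label{thm.free}
Fix $s\in(0,1/2)$, and let $\omega\in(0,\pi)$ solve $\omega-\sin\omega=2\pi s$. Let $X_n(s)$ be the number of bins with free space larger than $s$ after $n$ items. Then, almost surely,
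\[
\lim_{n\to\infty}\frac{X_n(s)}{n^{2/3}}=\Phi(1/2)-\Phi(s)=\Big(\frac3{4\pi}\Big)^{2/3}(1+\cos\omega).
\]
\end{theorem}
\begin{proof}
By monotonicity we may take $s$ rational. Let $Y$ be the number of items with sizes in $(s,1/2]$ that arrive after time $n$ and go to bins opened by time $n$. By (R2) and Theorem \ref{thm.limit},
\[
Y=\big(\Phi(1/2)-\Phi(s)\big)N+o(N).
\]
We compare $X_n(s)$ with $Y$. Fix a small rational $\eta>0$.

A bin opened by time $(1-\eta)n$ contributes to neither count. Indeed, its requests larger than $s$ are served by items that arrive no later than $S(s,(1-\eta)n)<n$.

Among the later bins, discard the following:
\begin{itemize}
\item the exceptional bins, and the bins with a secondary request larger than $s$;
\item the bins with a request larger than $s$ that is served by an item of size at most $s$;
\item the bin, if any, that is half full or less at time $n$.
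\end{itemize}
By Theorem \ref{thm.limit} and Lemma \ref{lem.count}(i), at most $O(\eta)N+o(N)$ bins are discarded. Each contributes at most $1/s$ to either count.

A remaining bin opened by a small item has two items at time $n$. By Lemma \ref{lem.bins}(ii), its free space is then less than $s$, so it contributes to neither count. A remaining bin opened by a large item contributes $1$ to both counts if its primary request exceeds $s$ and is served after time $n$. Otherwise it contributes to neither. Letting $\eta\to0$ completes the proof.
\end{proof}

\begin{corollary}
Almost surely, as $n\to\infty$ and then $\eps\to0$, the fraction of the waste that lies in bins with free space larger than $\eps$ tends to $1/4$.
\end{corollary}
\begin{proof}
At most one bin has free space $1/2$ or more. By Theorem \ref{thm.free} and (\ref{eq.cycloid}), the waste in question, divided by $N$, tends to
\[
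\int_0^{1/2}s\,\Phi'(s)\,ds=\kappa-\frac{\kappa}{2\pi}\int_0^\pi(1-\cos\omega)^2\,d\omega=\frac\kappa4 .\qedhere
\]
\end{proof}

\appendix
\section{Appendix: Cancelled requests in the proof of Proposition \ref{prop.apriori}}
\label{sec.appendix}

We keep the reference system with profile (\ref{eq.lowerwave}). Consider a cancelled request of size $r\le q$ at time $t'\le n$. Its large item, of size $1-r$, joins a bin opened at a time $t<t'$. It is preceded in that bin by small items $x_1,\ldots,x_k$, with $x_1+\cdots+x_k\le r$.

Just before the bin is filled, the state contains $(x_1,t)$, and hence contains all large items that arrive after $t$. Any of these with size in $(1/2,1-q]$ would fit on top of $x_1,\ldots,x_k$. So (R1) gives $t'-t\le n^{1/2}$.

If some $x_i$ is not in $\hU(t)$, then its removal by First Fit lowers $d$ by $1$ at time $t$. This offsets the cancelled request. A bin has at most one cancelled request, so no decrease is used twice.

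Now assume that all the $x_i$ belong to $\hU(t)$. We show that, in the reference system, the request is served by an item that arrives before $t'$. Such an item is not in $U(t')$, so $d$ does not increase.

{\em Case $k=1$.} The large items that arrive between $t$ and $t'$ did not fit on top of $x_1$, so their primary requests are smaller than $x_1$. The boundary requests in this period are served by items that arrived at least $\gamma MN/2$ earlier, hence before $t$. So $(x_1,t)$ is still in the reference state just before $t'$. Since $x_1\le r$, the request is served by an item that arrives no later than $t$.

{\em Case $k\ge2$.} Let $\zeta$ be the zero of $w(\cdot,t/n)$. By (\ref{eq.lowerwave}), $\zeta\ge\gamma q$, and the slope of $w$ in the size variable is at most $-M/(4q)$.

Since $x_i\in\hU(t)$, we have $\hS(x_i,t)\le t+n^{1/2}$. Proposition \ref{prop.profile} then gives $x_i\ge\zeta-o(1)$. Hence $r\ge2\zeta-o(1)$, so $w(r,t'/n)$ is negative and bounded away from $0$. By Proposition \ref{prop.profile} again, the serving item arrives before $t'$. \qed

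\begin{thebibliography}{99}
\bibitem{ABMW} I. Adan, A. Bu\v si\'c, J. Mairesse, G. Weiss. Reversibility and further properties of FCFS infinite bipartite matching. {\em Math. Oper. Res.} 43 (2018). arXiv:1507.05939.
\bibitem{AW} I. Adan, G. Weiss. Exact FCFS matching rates for two infinite multitype sequences. {\em Oper. Res.} 60 (2012), 475--489.
\bibitem{AM} S. Albers, M. Mitzenmacher. Average-case analyses of First Fit and Random Fit bin packing. {\em Random Structures Algorithms} 16 (2000), 240--259.
\bibitem{AD} D. Aldous, P. Diaconis. Hammersley's interacting particle process and longest increasing subsequences. {\em Probab. Theory Related Fields} 103 (1995), 199--213.
\bibitem{BS} G. Barles, P. E. Souganidis. Convergence of approximation schemes for fully nonlinear second order equations. {\em Asymptotic Anal.} 4 (1991), 271--283.
\bibitem{BJLMM} J. L. Bentley, D. S. Johnson, F. T. Leighton, C. C. McGeoch, L. A. McGeoch. Some unexpected expected behavior results for bin packing. {\em Proc. 16th STOC} (1984), 279--288.
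\bibitem{CKW} R. Caldentey, E. H. Kaplan, G. Weiss. FCFS infinite bipartite matching of servers and customers. {\em Adv. Appl. Probab.} 41 (2009), 695--730.
\bibitem{CS} J. Calder, C. K. Smart. The limit shape of convex hull peeling. {\em Duke Math. J.} 169 (2020). arXiv:1805.08278.
\bibitem{CGJ} E. G. Coffman, Jr., M. R. Garey, D. S. Johnson. Approximation algorithms for bin packing: a survey. In {\em Approximation Algorithms for NP-hard Problems}, PWS, 1996, 46--93.
\bibitem{CJSW} E. G. Coffman, Jr., D. S. Johnson, P. W. Shor, R. R. Weber. Bin packing with discrete item sizes, Part II: tight bounds on First Fit. {\em Random Structures Algorithms} 10 (1997), 69--101.
\bibitem{DS} G. D\'osa, J. Sgall. First Fit bin packing: a tight analysis. {\em Proc. 30th STACS} (2013).
\bibitem{JDUGG} D. S. Johnson, A. Demers, J. D. Ullman, M. R. Garey, R. L. Graham. Worst-case performance bounds for simple one-dimensional packing algorithms. {\em SIAM J. Comput.} 3 (1974), 299--325.
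\bibitem{Kor} N. Korevaar. Convex solutions to nonlinear elliptic and parabolic boundary value problems. {\em Indiana Univ. Math. J.} 32 (1983), 603--614.
\bibitem{Kurtz} T. G. Kurtz. Random time changes and convergence in distribution under the Meyer--Zheng conditions. {\em Ann. Probab.} 19 (1991), 1010--1034.
\bibitem{LP} G. Last, M. Penrose. {\em Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{Shor} P. W. Shor. The average-case analysis of some on-line algorithms for bin packing. {\em Combinatorica} 6 (1986), 179--200.
\end{thebibliography}

\end{document}
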